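# A short proof of Kozlov's theorem on the bifurcation diagrams of the Kovalevskaya top on so(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov found the bifurcation diagrams of the Kovalevskaya system on so(4) and showed that, for nonzero area constant, the parameter domain splits into nine regions. We give a direct, elementary proof. In a frame rotated through half the argument of Kovalevskaya's complex variable, each of the functions $H\pm\sqrt K$ agrees to first order with an axially symmetric quadratic function. This determines the critical set, whose image is then found from explicit inequalities. The result is one formula valid in all nine regions and on the walls between them.

## 1. Introduction

Let $\varkappa>0$ and $c_1\ne0$. The Lie–Poisson bracket of so(4) on $\mathbb R^6\ni(J,x)$ is
$$\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=\varkappa\varepsilon_{ijk}J_k .$$
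Its regular orbits are
$$M=\{|x|^2+\varkappa|J|^2=a,\ \ x\cdot J=b\},\qquad a>2\sqrt\varkappa\,|b|.$$
Komarov's analogue [6] of the Kovalevskaya top [7] has the integrals
$$H=J_1^2+J_2^2+2J_3^2+2c_1x_1,\qquad K=|\xi|^2,$$
where
$$\xi=(J_1+iJ_2)^2-2c_1(x_1+ix_2)+\varkappa c_1^2 .$$
The *bifurcation diagram* $\Sigma$ is the set of critical values of $(H,K):M\to\mathbb R^2$.

**Previous results.** Kozlov [8, Theorem 1] determined $\Sigma$ for $b>0$. Five curves divide the parameter domain into nine regions, and in each region $\Sigma$ consists of specified parts of a line, a rational curve and two parabolas. His proof has three stages.

1. The critical set is split into six families by a case analysis of fifteen minors.
2. The points of rank zero are found and counted, and their types are computed from the spectra of the linearized fields.
3. The arcs that occur are selected using the classification of nondegenerate singularities, counts of Liouville tori, stability of bifurcations and continuation in the parameters. This stage is written out for one region, the others being similar.

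I know of no other proof. Kibkalo's Liouville classification [4] takes this theorem as input. The case $\varkappa<0$ is treated in [3, 5]. The recent paper [9] studies a related family on e(3) through the discriminant of its spectral curve, without determining the diagram in general.

**What is new.** Identity (5) below replaces the first stage and gives a parametrization of the difficult part of the critical set. We then compute the critical values directly, so the second and third stages are not needed. No result of [8] is used. Beyond calculus and linear algebra, we need only the standard minimax theorem, applied once to a quadratic function. Kozlov's Theorems 2 and 3, on bifurcations of tori and loop molecules, are separate statements and are neither used nor reproved here.

Our three critical families are analogues of Appelrot's classes [1]. The strategy of deciding when each family has real points follows Kharlamov's treatment of the classical top [2]. The families $D$ and $C$ below are Kozlov's first two, and an equation of the form (9) occurs in the proof of his Assertion 4.

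## 2. Statement

Substitute $J=c_1\sqrt\varkappa\,\tilde J$ and $x=c_1\varkappa\,\tilde x$, and divide $H,K,a,b$ by $\varkappa c_1^2$, $\varkappa^2c_1^4$, $\varkappa^2c_1^2$, $\varkappa^{3/2}c_1^2$ respectively. This reduces the problem to $\varkappa=c_1=1$, which we assume from now on. The map $J\mapsto-J$ changes the sign of $b$, and we take $b>0$.

Write
$$a=p^2+q^2,\qquad b=pq,\qquad 0<q<p.$$
For $r\in\{p,q\}$, let $r'$ be the other of the two numbers and put $\rho=r'/r$. Define the parabolas
$$\Pi_r:\quad k=(h-1-2r^2)^2$$
and the curve $\gamma(t)=(h(t),k(t))$, $t\neq0$, by
$$h(t)=t^2+\frac{2b}t,\qquad k(t)=(t^2-1)^2+4a-4b\Big(t+\frac1t\Big).$$
These are Kozlov's curves; his parameter is $z=b/t$. Let $u=b^{1/3}$, and let $\tau$ be the real root of $\tau^3+\tau=2b$. We have
$$h'(t)=\frac{2(t^3-b)}{t^2},\qquad k'(t)=2(t^2-1)\,h'(t). \tag{1}$$

Clearly $k(t)>0$ for $t<0$. For $t>0$, the function $k$ decreases between $1$ and $u$ and increases elsewhere. Also $k(+0)=-\infty$ and $k(1)=4(a-2b)>0$. So $k$ has exactly one zero $t_1$ in $(0,1)$. It has further zeros exactly when $b>1$ and $k(u)\le0$, and these are $t_2,t_3$ with $1<t_2\le u\le t_3$.

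**Theorem A.** *For all $0<q<p$, the diagram $\Sigma$ is the union of the following four pieces.*

**(a)** *For $r=q$ and for $r=p$, the arc of $\Pi_r$ on which*
$$r^2-2r'\ \le\ h\ \le\ \begin{cases}2r^2+\rho^2&\text{if } r\ge1\text{ or }r'\le r^2,\\ 1+a&\text{if } r<1\le r',\\ r^2+2r'&\text{if } r^2<r'<1.\end{cases}$$

**(b)** *The set $\gamma(\Theta)$, where*
$$\Theta=[-p,-q]\ \cup\ [q,p]\ \cup\ \{0<t\le\tau:\ k(t)\ge0\}.$$

**(c)** *The segment $k=0$, $\ 1+2q^2\le h\le h(t_1)$. It is empty exactly when $q<1$ and $2p<1+q^2$.*

In our normalization, Kozlov's five functions of $b$ are
$$f_l=2b,\quad f_t=\tau^2+\frac{b^2}{\tau^2},\quad f_k=\frac{3u^4+6u^2-1}4,\quad f_r=u^2+u^4,\quad f_m=1+b^2 .$$
He presents the diagrams by figures. We present them by a table, using the points
$$N_r=\gamma(-r),\quad X_r=\gamma(r),\quad T_r=\gamma(r'/r),\quad Z_i=\gamma(t_i),$$
the cusp $Y=\gamma(u)$, the vertex $O$ of $\Pi_q$, and the common point $Q$ of the two parabolas.

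**Theorem B (Kozlov's Theorem 1).** *The graphs of the five functions divide the domain $\{b>0,\ a>2b\}$ into the nine regions below. In each region, $\Sigma$ consists of the arc $N_pN_q=\gamma([-p,-q])$ and the arcs in the table. Each entry lists, in order along the arc, its endpoints, its points in common with the other pieces, and the cusp if present.*

| | Region | $k=0$ | $\gamma$, $t>0$ | $\Pi_q$ | $\Pi_p$ |
|---|---|---|---|---|---|
| I | $b>1,\ a<f_t$ | $OZ_2Z_1$ | $Z_1T_pT_qZ_2$ and $X_qX_p$ | $N_qX_qOT_q$ | $N_pX_pT_p$ |
| II | $b>1,\ f_t<a<f_k$ | $OZ_3Z_2Z_1$ | $Z_1T_pT_qZ_2$ and $Z_3X_qX_p$ | $N_qOX_qT_q$ | $N_pX_pT_p$ |
| III | $b>1,\ f_k<a<f_r$ | $OZ_1$ | $Z_1T_pT_qYX_qX_p$ | $N_qOX_qT_q$ | $N_pX_pT_p$ |
| IV | $b>1,\ f_r<a<f_m$ | $OZ_1$ | $Z_1T_pX_qYT_qX_p$ | $N_qOX_qT_q$ | $N_pX_pT_p$ |
| V | $a>f_m$ | $OZ_1$ | $Z_1T_pX_qYX_p$ | $N_qOX_qQ$ | $N_pX_pQT_p$ |
| VI | $b<1,\ f_t<a<f_r$ | $OZ_1$ | $Z_1X_qX_p$ | $N_qOX_q$ | $N_pX_p$ |
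| VII | $b<1,\ \max(f_t,f_r)<a<f_m$ | $OZ_1$ | $Z_1X_qT_pYX_p$ | $N_qOX_q$ | $N_pX_pT_p$ |
| VIII | $b<1,\ a<\min(f_t,f_r)$ | none | $X_qX_p$ | $N_qX_q$ | $N_pX_p$ |
| IX | $b<1,\ f_r<a<f_t$ | none | $X_qT_pYX_p$ | $N_qX_q$ | $N_pX_pT_p$ |

In the text of [8], the points $N_q,N_p,Q,Z_1,Z_2,Z_3$ are called $y_1,z_4,z_5,z_1,y_{10},y_{11}$. The points $X_q,X_p,T_q,T_p$ have the parameters $z_{+l},z_{+r},z_{lt},z_{rt}$ there.

## 3. The critical set

### A rotated frame

Fix an angle $\varphi$, write $c=\cos\varphi$ and $s=\sin\varphi$, and put
$$L_1+iL_2=e^{-i\varphi}(J_1+iJ_2),\quad y_1+iy_2=e^{-i\varphi}(x_1+ix_2),\quad L_3=J_3,\quad y_3=x_3 .$$
The angle is held constant in all differentiations, so $(L,y)$ has the same brackets as $(J,x)$. Set
$$g=y_2+s,\qquad A=(L_1,\,y_2,\,L_3),\qquad B=(y_1,\,L_2,\,y_3).$$
Then
$$H=L_1^2+L_2^2+2L_3^2+2cy_1-2sy_2, \tag{2}$$
$$\operatorname{Re}(e^{-2i\varphi}\xi)=L_1^2-L_2^2-2cy_1-2sy_2+1-2s^2, \tag{3}$$
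$$\operatorname{Im}(e^{-2i\varphi}\xi)=2(L_1L_2+sy_1-cg). \tag{4}$$
Adding (2) and (3) gives the key identity
$$S:=\tfrac12\big(H-1+\operatorname{Re}(e^{-2i\varphi}\xi)\big)=L_1^2+L_3^2-2sy_2-s^2=|A|^2-g^2. \tag{5}$$
In particular, $S$ is invariant under rotations about the second axis of the new frame.

The equations of $M$ are $|A|^2+|B|^2=a$ and $A\cdot B=b$. Thus $A+B$ and $A-B$ run independently over spheres of radii $p+q$ and $p-q$. Their scalar product is $2|A|^2-a$, and it is critical exactly when they are parallel. Hence, on $M$,
$$d|A|^2=0\iff A\times B=0\iff |A|=r\text{ and }B=\rho A\text{ for some }r\in\{p,q\}. \tag{6}$$

A star will denote the same objects for the angle $\varphi+\pi/2$. Thus $(c^*,L_1^*,L_2^*)=(-s,L_2,-L_1)$, and
$$H=1+S+S^*,\qquad K=(S-S^*)^2+\big(\operatorname{Im}(e^{-2i\varphi}\xi)\big)^2. \tag{7}$$

Call $\varphi$ *adapted* to a point if (4) vanishes there. Every point has an adapted angle, and $\varphi+\pi/2$ is adapted whenever $\varphi$ is. For an adapted angle, (7) gives, at that point,
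$$dH=dS+dS^*,\qquad dK=\pm2|\xi|\,(dS-dS^*).$$
So **a point is critical if and only if $\xi=0$ or $dS,dS^*$ are linearly dependent on $TM$.**

Finally, (5) gives the following brackets at the point. Only the third uses that $\varphi$ is adapted.
$$\begin{gathered}\{L_1,S\}=-2(L_2L_3+sy_3),\qquad \{L_2,S\}=0,\qquad \{L_3,S\}=2(L_1L_2+sy_1)=2gc,\\ \{y_1,S\}=-2gL_3,\qquad \{y_3,S\}=2gL_1 .\end{gathered} \tag{8}$$
Each of them is a derivative of $S$ along a vector tangent to $M$.

### Three families

**Proposition.** *The critical set of $(H,K)$ on $M$ is $D\cup C\cup E$, where*
$$D=\{\xi=0\},\qquad C=\{J_2=0,\ x_3=J_1J_3\},$$
$$E=\{g=0\text{ and }A\times B=0\text{ for some }\varphi\}.$$

*Proof.* On $D$ we have $dK=0$. At a point of $C$ with $J_1=t$, differentiation gives
$$\tfrac18\big(dK+2(1-t^2)\,dH\big)=(x_1-t^2)\,dx_1+x_2\,dx_2+t(1-x_1)\,dJ_1-tx_2\,dJ_2+(1-t^2)J_3\,dJ_3 .$$
The right side equals $\tfrac12d(|x|^2+|J|^2)-t\,d(x\cdot J)$, which vanishes on $TM$. At a point of $E$, the expression (4) equals $2(L_1L_2-y_1y_2)=2(A\times B)_3=0$. So the angle is adapted, and $dS=0$ by (5) and (6). Thus all three sets are critical.

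Conversely, take a critical point outside $D\cup C$ and an adapted angle. Then $dS$ and $dS^*$ are dependent.

*Case 1: one of them vanishes.* Replacing $\varphi$ by $\varphi+\pi/2$ if necessary, assume $dS=0$. If $g\ne0$, then (8) gives $c=L_1=L_3=0$, and then $y_3=0$. Since $J_2=sL_1+cL_2=0$, the point would lie in $C$. Hence $g=0$, so $d|A|^2=dS=0$, and the point lies in $E$ by (6).

*Case 2: they are nonzero multiples of each other.* Since $\{L_2,S\}=0$ and $\{L_1,S^*\}=0$, both $S$ and $S^*$ have zero bracket with $L_1$ and $L_2$ at the point. By (7), so does $H$. Therefore
$$\{J_1,H\}=-2J_2J_3=0,\qquad \{J_2,H\}=2(J_1J_3-x_3)=0 .$$
The point is not in $C$, so $J_2\ne0$ and $J_3=x_3=0$. Dependence and (8) also give
$$0=\{L_3,S\}\{y_3,S^*\}-\{y_3,S\}\{L_3,S^*\}=4gg^*(cL_2+sL_1)=4gg^*J_2 .$$
We may thus assume $g=0$. Then $(A\times B)_3=0$ by (4). The other two components vanish because $A_3=B_3=0$. So the point lies in $E$. ∎

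## 4. Proof of Theorem A

We show that the images of $E$, $C$ and $D$ are the sets (a), (b) and (c).

### (a) The image of $E$

By (6), the points of $E$ are obtained by choosing $r\in\{p,q\}$, an angle $\varphi$ and a vector $A=(\ell,-s,L_3)$ of length $r$, and putting $B=\rho A$. At such a point $S=r^2$, so (7) gives $K=(H-1-2r^2)^2$. Substituting $L_3^2=r^2-\ell^2-s^2$ in (2) gives
$$H=2r^2+\rho^2-(\rho c-\ell)^2 .$$
The only constraint on $\ell$ and $\varphi$ is $\ell^2+s^2\le r^2$. By the symmetry $(c,\ell)\mapsto(-c,-\ell)$, it remains to find the range of $(\rho c-\ell)^2$ on the compact connected set
$$0\le c\le1,\qquad \ell^2\le c^2+r^2-1 .$$
The maximum is $(\rho+r)^2$, attained at $(c,\ell)=(1,-r)$. It gives $H=r^2-2r'$. For the minimum there are three cases.

* **$r\ge1$ or $r'\le r^2$.** The minimum is $0$, attained at $(0,0)$ or $(1,\rho)$ respectively. It gives $H=2r^2+\rho^2$.

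* **$r<1\le r'$.** Here $\rho>1$, and
$$(\rho c-\ell)^2=(\rho^2-1)(c^2-\ell^2)+(c-\rho\ell)^2\ge(\rho^2-1)(1-r^2).$$
Equality holds for $\ell=c/\rho$ and $c^2=(\rho^2-r'^2)/(\rho^2-1)\in(0,1]$. It gives $H=1+a$.

* **$r^2<r'<1$.** Here $r<1$, so $c^2+r^2-1\le r^2c^2$. The lower bound $\rho c-\sqrt{c^2+r^2-1}$ for $\rho c-\ell$ therefore has derivative at most $\rho-1/r<0$. Hence $\rho c-\ell\ge\rho-r>0$, with equality at $(1,r)$. It gives $H=r^2+2r'$.

### (b) The image of $C$

Put $J_1=t$, $J_2=0$ and $x_3=tJ_3$. The equation $x\cdot J=b$ says that $t\ne0$ and $x_1=b/t-J_3^2$. Hence $H=h(t)$. With $\delta=2b/t-1-t^2$, the remaining equation $|x|^2+|J|^2=a$ becomes
$$(2J_3^2-\delta)^2+4x_2^2=\delta^2+4\Big(a-t^2-\frac{b^2}{t^2}\Big). \tag{9}$$
The left side is $K$ and the right side is $k(t)$.

As $J_3$ and $x_2$ vary, the left side fills $[0,\infty)$ if $\delta\ge0$, and $[\delta^2,\infty)$ if $\delta<0$. So (9) is solvable exactly when either $k(t)\ge\delta^2$, or both $\delta\ge0$ and $k(t)\ge0$. The inequality $\delta\ge0$ means $0<t\le\tau$. The inequality $k(t)\ge\delta^2$ means $q\le|t|\le p$, because
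$$a-t^2-\frac{b^2}{t^2}=\frac{(p^2-t^2)(t^2-q^2)}{t^2}. \tag{10}$$
Thus the image of $C$ is $\gamma(\Theta)$.

### (c) The image of $D$

The equation $\xi=0$ determines $x_1,x_2$ from $J_1,J_2$. With $n=\frac12(1+J_1^2+J_2^2)$, it gives
$$x_1^2+x_2^2+J_2^2=n^2,\qquad x_1J_1+x_2J_2=nJ_1,\qquad H=1+2(J_1^2+J_3^2).$$
Put $U=(J_1,J_3)$ and $V=(n,x_3)$. Then $h=1+2\sigma$ is a value of $H$ on $D$ exactly when there are $U,V\in\mathbb R^2$ with
$$|U|^2=\sigma,\qquad U\cdot V=b,\qquad |V|^2=a-\sigma,\qquad 2V_1-U_1^2\ge1 .$$
The inequality expresses $J_2^2\ge0$.

The three equations are solvable exactly when $\sigma(a-\sigma)\ge b^2$, that is, when $q^2\le\sigma\le p^2$. Their solutions form one orbit of $O(2)$. Fix a solution $U,V$. The inequality can be met on its orbit exactly when
$$\psi(e)=2V\cdot e-(U\cdot e)^2=\min_{t\in\mathbb R}\big(t^2+2(V-tU)\cdot e\big)$$
is at least $1$ for some unit vector $e$.

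The function $\psi$ is affine on lines perpendicular to $U$, so its maxima on the unit circle and on the unit disc agree. The minimax theorem [10] says that $\max_e\inf_t=\inf_t\max_e$ for a continuous function that is convex in $t$ and concave in $e$, with $e$ in a compact convex set. Hence
$$\max_{|e|=1}\psi(e)=\min_t\big(t^2+2|V-tU|\big).$$
Our condition is therefore
$$2|V-tU|\ge1-t^2\qquad\text{for all }|t|<1. \tag{11}$$
Since $|V-tU|^2=a-2bt-\sigma(1-t^2)$, squaring turns (11) into
$$h\le\eta(t):=\frac{2(a-2bt)}{1-t^2}+\frac{1+t^2}2\qquad\text{for all }|t|<1 .$$
As $\eta(q/p)<1+2p^2$, this makes the condition $\sigma\le p^2$ redundant. For $t\ne0$ we have
$$\eta'(t)=\frac{t\,k(t)}{(1-t^2)^2},\qquad \eta(t)=h(t)+\frac{k(t)}{2(1-t^2)} .$$
So $\eta$ decreases on $(-1,t_1)$, increases on $(t_1,1)$, and has minimum $h(t_1)$. Thus $H(D)$ is given by $1+2q^2\le h\le h(t_1)$.

This segment is nonempty exactly when (11) holds for $\sigma=q^2$. In that case $|V-tU|=p-tq$, and (11) reads $(t-q)^2+2p-1-q^2\ge0$ on $(-1,1)$. This holds exactly when $q\ge1$ or $2p\ge1+q^2$. Theorem A is proved. ∎

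## 5. Proof of Theorem B

It remains to compare the numbers that appear in Theorem A.

**The nine regions.** We have $a-f_m=(p^2-1)(1-q^2)$. Also $\tau<p$, since $p^3+p\ge2p^2>2b$. Using (10) at $t=\tau$ and $t=u$, we obtain
$$\begin{aligned}a>f_m&\iff q<1<p,\\ a>f_t&\iff q<\tau\iff p>\tfrac12(1+q^2),\\ a>f_r&\iff q<u<p\iff p>\max(q^2,\sqrt q),\end{aligned}$$
and the corresponding equalities describe the walls. Moreover,
$$k(1)=4(a-f_l),\qquad k(u)=4(a-f_k),\qquad k(\tau)=4(a-f_t),$$
$$f_t-f_l=\tfrac14(\tau-1)^4,\qquad f_r-f_k=\tfrac14(u^2-1)^2,\qquad f_m-f_r=(u^2-1)^2(u^2+1).$$
The wall $a=f_m$ cuts the sector $0<q<p$ into three parts.

* **$q>1$**, that is, $b>1$ and $a<f_m$. Here $1<u<\tau$, so $k(u)<k(\tau)$. Hence $f_l<f_t<f_k<f_r<f_m$, which gives regions I–IV.
* **$q<1<p$.** No wall meets this part, which is region V.
* **$p<1$**, that is, $b<1$ and $a<f_m$. Here $k(u)>k(1)>0$, so the wall $a=f_k$ is absent. The graphs $p=\sqrt q$ and $p=\frac12(1+q^2)$, $0<q<1$, lie in this triangle. They meet where $(p-1)(p^3+p^2+p-1)=0$, so they cross exactly once inside it. This gives regions VI–IX.

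Among the nine regions, the zeros $t_2,t_3$ exist exactly in I and II. (This agrees with Lemma 2 of [8]. In Assertion 11(1) of its arXiv version the inequalities are printed in reverse.)

**Intersections of the curves.** Expansion gives
$$k(t)-\big(h(t)-1-2r^2\big)^2=4(rt-r')^2\,(1-r^2/t^2).$$
So $\gamma$ meets $\Pi_r$ only at $N_r$, $X_r$ and $T_r$. Off the walls, the first two are crossings and the third is a tangency.

The curve $\gamma$ has no self-intersections. Indeed, if $\gamma(t)=(h,k)$, then $t$ is a multiple root of $v^4-2hv^2+8bv+k+2h-4a-1$. Two distinct double roots would be opposite, forcing $b=0$.

**The parabolas.** The abscissae of $N_r,X_r,T_r,Q,O$ are
$$r^2-2r',\qquad r^2+2r',\qquad 2r^2+\rho^2,\qquad 1+a,\qquad 1+2q^2 .$$
So in the three cases of Theorem A(a), the arc runs from $N_r$ to $T_r$, $Q$ or $X_r$ respectively. The order of the points follows from these differences of abscissae:
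$$T_r-X_r=(r-\rho)^2,\qquad Q-X_r=(1-r')^2,\qquad T_r-Q=(\rho^2-1)(1-r^2),$$
$$X_q-O=2p-1-q^2,\qquad T_q-O=p^2/q^2-1 .$$
The arc of $\Pi_p$ ends before the vertex of $\Pi_p$, since $q/p<1$. This gives the last two columns.

**The curve $\gamma$.** If $a>f_t$, then $q<\tau<p$, and the positive part of $\Theta$ is $\{0<t\le p:\ k(t)\ge0\}$. If $a<f_t$, then $\tau<q$ and $k(\tau)<0$. In that case $\tau<t_1$ for $b<1$, and $t_2<\tau<t_3$ for $b>1$. So the positive part of $\Theta$ is

* $[t_1,t_2]\cup[q,p]$ in I;
* $[t_1,t_2]\cup[t_3,p]$ in II;
* $[t_1,p]$ in III–VII;
* $[q,p]$ in VIII and IX.

The points $T_p,T_q,X_q,X_p,Y$ have parameters $q/p,\ p/q,\ q,\ p,\ u$. Since $u^3=r^2\rho$, the number $u$ lies between $r$ and $\rho$ for both values of $r$. This gives the following orders.

| Regions | Inequalities | Order |
|---|---|---|
| I–III | $1<q<p<q^2$ | $q/p<p/q<u<q<p$ |
| IV | $1<q,\ q^2<p$ | $q/p<q<u<p/q<p$ |
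| V | $q<1<p$ | $q/p<q<u<p<p/q$ |
| VI, VIII | $p<\sqrt q$ | $q<p<u<q/p<p/q$ |
| VII, IX | $\sqrt q<p<1$ | $q<q/p<u<p<p/q$ |

Off the walls, $k(\rho)=(\rho^2-1)^2$ and $k(r)=(1+r^2-2r')^2$ are positive. So $q/p,\ p/q,\ q,\ p$ all exceed $t_1$. In I and II they also avoid the interval $[t_2,t_3]$, which contains $u$. This gives the column for $\gamma$.

**The line.** By Theorem A(c), the segment is $OZ_1$ in I–VII and is empty in VIII and IX. Any $Z_i$ that belongs to $\gamma(\Theta)$ is the image of a point with $K=0$, so it lies on this segment.

It remains to order $Z_2$ and $Z_3$ in region II. There the cusp lies below the line. By (1), both branches rise from it to the right with slope $2(t^2-1)$, and the branch $t>u$ is steeper. It therefore reaches the line first, so $Z_3$ lies to the left of $Z_2$. ∎
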